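\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathrm{loc}}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}{\mathbf{C}_c^\infty}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof for the Hughes model]{A short proof of the many particle
limit for the one-dimensional Hughes model with small data}
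\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of a theorem of Di~Francesco, Fagioli, Rosini and Russo:
for small initial data of bounded variation, the one-dimensional Hughes model
has a unique global well-separated entropy solution, which is the strong limit
of a follow-the-leader particle scheme. The turning point is confined to the
vacuum region by comparing the convex cost with its tangent lines at the initial
densities. The turning curve is never differentiated, and the total variation is
used at time zero only. The convergence of the scheme is proved directly, from
one discrete entropy inequality. The argument works under a weaker smallness
condition than the original one.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Hughes \cite{Hughes}, a crowd is a continuum whose members walk
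towards the exit that is cheapest to reach, crowded regions being more expensive
to cross than empty ones. For a corridor $(-1,1)$ with an exit at each end, the
density $\rho$ and the cost $\phi$ of reaching an exit solve
\begin{equation}\label{eq:model}
\rho_t-\left[\rho\,v(\rho)\,\frac{\phi_x}{|\phi_x|}\right]_x=0,\qquad
|\phi_x|=c(\rho),\qquad \rho(0,\cdot)=\bar\rho,
\end{equation}
with zero Dirichlet conditions at $x=\pm1$. The datum $\bar\rho$ takes values in
$[0,\rho_{\max}]$, where $0<\rho_{\max}<1$, and is extended by zero outside the
corridor. The speed $v$ and the running cost $c$ are subject to the following
conditions.
\begin{itemize}
\item[(V)] $v\in\Ck1([0,1])$ is strictly decreasing, $v(0)=v_{\max}$ and
$v(1)=0$.
\item[(C)] $c\in\Ck2([0,\rho_{\max}])$ is increasing, $c''>0$ and $c(0)=1$.
\end{itemize}
The standard example is $v(\rho)=1-\rho$, $c=1/v$. We write
$f(\rho)\doteq\rho\,v(\rho)$. Solving the eikonal equation as in
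\cite{AD,EGR} turns \eqref{eq:model} into
$\rho_t+[\sign(x-\xi(t))f(\rho)]_x=0$, where the \emph{turning point} $\xi(t)$
is the position from which the two exits are equally expensive:
\begin{equation}\label{eq:balance}
\int_{-1}^{\xi(t)}c(\rho(t,y))\dd y=\int_{\xi(t)}^{1}c(\rho(t,y))\dd y.
\end{equation}
The turning point of $\bar\rho$ is denoted by $\bar\xi$.

The analysis of \eqref{eq:model} began with a regularised version \cite{DMPW}
and with Riemann-type data \cite{AD,EGR}. Amadori, Goatin and Rosini \cite{AGR}
used wave-front tracking to construct, in the standard example, global solutions
in which a vacuum surrounds the turning point. Di~Francesco, Fagioli, Rosini and
Russo \cite{DFRR} obtained such solutions for general convex costs, by a simpler
argument based on a particle scheme; see also \cite{DFRR2} and the survey
\cite{survey}. For affine costs, existence for large data was later proved in
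\cite{ARS,AG}, and stability is studied in \cite{ARS,AFRS}. Those results do not
cover the costs in (C).

The proof in \cite{DFRR} computes the velocity of the discrete turning point and
bounds it by means of the total variation of the discrete density at the current
time. It then relies on Di~Francesco and Rosini \cite{DR} for the maximum
principle, the decay of the total variation and the convergence of the
follow-the-leader scheme. Shorter proofs of that convergence are given in
\cite{DFR,HR}; they also pass through $\BV$ bounds and time continuity
estimates. The present note simplifies both halves of the argument.
\begin{itemize}
\item We estimate the \emph{position} of the turning point rather than its
velocity. Since $c$ lies above its tangent lines, the cost lost by a group of
pedestrians up to time $t$ is controlled by the initial densities and by the
distances walked, which are at most $v_{\max}t$ (Lemma~\ref{lem:cost}).
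\item We show that the discrete density satisfies the entropy inequalities up to
an error of the order of the particle mass, whatever its total variation
(Lemma~\ref{lem:limit}). Convergence then follows from the classical uniqueness
theory for scalar conservation laws.
\end{itemize}
Thus no $\BV$ bound at positive times and no equicontinuity in time is needed,
for the densities or for the turning curves. The only result we quote is the
uniqueness theorem of Kruzhkov and DiPerna, stated as Theorem~\ref{thm:KD}.

The scheme, the strategy of trapping the turning curve in an empty cone, and the
summation by parts against $c(\rho)-\rho\,c'(\rho)$ are taken from \cite{DFRR}.
Inequality \eqref{eq:cell} below is the usual cell entropy inequality for
monotone schemes \cite{CM}, used for follow-the-leader models in \cite{HR}.
Replacing $\BV$ compactness by DiPerna's theorem is a familiar device for finite
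volume methods \cite{EGH2}. What we add is the tangent line estimate and the way
of testing \eqref{eq:cell} in \eqref{eq:Phi}.

We use the notion of solution of \cite{DFRR}, in which the exits are modelled by
letting the crowd continue on the whole line.

\begin{definition}\label{def:sol}
A function $\rho\in\Lp\infty([0,+\infty)\times\R;[0,\rho_{\max}])$ is a
\emph{well-separated entropy solution} to \eqref{eq:model} if the following
hold.
\begin{itemize}
\item For some $\varepsilon>0$, $\rho$ vanishes on the cone
$\mathcal C\doteq\{(t,x)\colon|x-\bar\xi|<\varepsilon t\}$.
\item For both signs, $\rho\,\mathbf 1_{\{\pm(x-\bar\xi)>0\}}$ is the Kruzhkov
solution to $u_t\pm f(u)_x=0$ with datum
$\bar\rho_\pm\doteq\bar\rho\,\mathbf 1_{\{\pm(x-\bar\xi)>0\}}$.
\item There is a continuous $\xi\colon[0,+\infty)\to[-1,1]$ with
$\xi(0)=\bar\xi$, such that \eqref{eq:balance} holds for a.e.\ $t$ and
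$(t,\xi(t))\in\mathcal C$ for all $t>0$.
\end{itemize}
\end{definition}

Throughout, $\tv$ is the total variation on the \emph{open} interval $(-1,1)$,
and
\[
L\doteq\max_{0\le r\le\rho_{\max}}r\,c''(r),\qquad
C\doteq\rho_{\max}\,c'(\rho_{\max}).
\]

\begin{theorem}\label{thm:main}
Assume \textup{(V)} and \textup{(C)}, and let
$\bar\rho\in\BV((-1,1);[0,\rho_{\max}])$ satisfy
\begin{equation}\label{eq:small}
Q\doteq\frac{v_{\max}}2\,\bigl[L\,\tv(\bar\rho)+C\bigr]<v(\rho_{\max}).
\end{equation}
Then \eqref{eq:model} has exactly one well-separated entropy solution $\rho$,
defined for all times. The discrete densities $R^n$ of
subsection~\ref{sec:particle} converge to $\rho$ strongly in
$\Lp1((0,T)\times\R)$ for every $T>0$.
\end{theorem}

The main result of \cite{DFRR}, Theorem~1.3 there, assumes \eqref{eq:small} with
$3C$ in place of $C$, and is therefore contained in Theorem~\ref{thm:main}. In
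the standard example, as $\tv(\bar\rho)\to0$, the admissible values of
$\rho_{\max}$ extend to about $0.41$ instead of $0.265$.

Section~\ref{sec:results} contains the proof. The scheme and its entropy
inequality are in subsection~\ref{sec:particle}. In
subsection~\ref{sec:turning} we show that the discrete turning point stays
between the two groups of particles. Subsection~\ref{sec:limit} treats the limit
of one group, and subsection~\ref{sec:proof} combines the two results.

\section{Analytical results}\label{sec:results}

Set $g\doteq c-1$, $w\doteq v(\rho_{\max})$ and
$\lambda\doteq c'(\rho_{\max})$. Then $g(0)=0$ and $0\le g'\le\lambda$. For a
measurable $u\colon\R\to[0,\rho_{\max}]$ let
\[
H[u](x)\doteq2x+\int_{-1}^1\sign(x-y)\,g(u(y))\dd y,\qquad x\in\R.
\]
On $[-1,1]$ this equals $\int_{-1}^xc(u)-\int_x^1c(u)$. The function $H[u]$ is
continuous, has slope at least $2$, and changes sign in $(-1,1)$. Its only zero
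$\Xi[u]$ is thus the turning point of $u$, and
\begin{equation}\label{eq:Xi}
\bigl|\Xi[u]-\Xi[\tilde u]\bigr|
\le\frac12\,\bigl\|H[u]-H[\tilde u]\bigr\|_\infty
\le\frac\lambda2\,\|u-\tilde u\|_{\Lp1(-1,1)}.
\end{equation}

\subsection{Particle approximation}\label{sec:particle}

We recall the scheme of \cite{DFRR}. We may assume $M\doteq\|\bar\rho\|_1>0$.
Let $N\doteq2^n$, $m\doteq M/N$ and $\bar x_0\doteq\min\spt\bar\rho$. For
$1\le i\le N$, let $\bar x_i$ be the smallest point with
$\int_{\bar x_{i-1}}^{\bar x_i}\bar\rho=m$. Let $\bar R^n$ equal
$m/(\bar x_{i+1}-\bar x_i)$ on each cell $[\bar x_i,\bar x_{i+1})$ and zero
elsewhere. Then
\begin{equation}\label{eq:data}
0\le\bar R^n\le\rho_{\max},\qquad \tv(\bar R^n)\le\tv(\bar\rho),\qquad
\|\bar R^n-\bar\rho\|_1\le2\sqrt{m\,\tv(\bar\rho)}.
\end{equation}
The first two bounds hold because $\bar R^n$ is the average of $\bar\rho$ on
each interval of a partition of $(-1,1)$. For the third, on a cell of length
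$\ell$ where $\bar\rho$ has variation $\theta$ the error is at most
$\min\{2m,\ell\theta\}\le\sqrt{2m\ell\theta}$, and we sum with the
Cauchy--Schwarz inequality. By \eqref{eq:Xi},
$\bar\xi^n\doteq\Xi[\bar R^n]\to\bar\xi$.

With the conventions $x_{-1}\equiv-\infty$, $x_{N+1}\equiv+\infty$ and
$m/\infty=0$, define $I\in\{-1,\dots,N\}$ by
$\bar x_I\le\bar\xi^n<\bar x_{I+1}$. The particles start from
$x_i(0)=\bar x_i$ and obey
\begin{equation}\label{eq:FTL}
\dot x_i=
\begin{cases}
-v\bigl(m/(x_i-x_{i-1})\bigr),&0\le i\le I,\\
v\bigl(m/(x_{i+1}-x_i)\bigr),&I<i\le N.
\end{cases}
\end{equation}
The discrete density is $R^n\doteq R^n_-+R^n_+$, where
\[
R^n_-\doteq\sum_{0\le i<I}\frac{m\,\mathbf 1_{[x_i,x_{i+1})}}{x_{i+1}-x_i},
\qquad
R^n_+\doteq\sum_{I<i<N}\frac{m\,\mathbf 1_{[x_i,x_{i+1})}}{x_{i+1}-x_i}.
\]
It vanishes on the \emph{gap} $G(t)\doteq(x_I(t),x_{I+1}(t))$. The discrete
turning point is $\xi^n(t)\doteq\Xi[R^n(t,\cdot)]$.

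The two groups in \eqref{eq:FTL} do not interact, and the reflection
$x\mapsto-x$ exchanges their roles. So we prove our three lemmas for the right
group only. We rename its particles $y_0<\dots<y_K$, and assume $K\ge1$, since
otherwise $R^n_+=0$ and all the estimates are trivial. Put
\[
r_i\doteq\frac m{y_{i+1}-y_i}\quad(0\le i<K),\qquad r_K\doteq0,\qquad
v_i\doteq v(r_i)=\dot y_i.
\]
Sums without limits run over $0\le i<K$. For $k\in[0,\rho_{\max}]$ define
\[
e_i\doteq\bigl(m-k\,(y_{i+1}-y_i)\bigr)^+
=\int_{y_i}^{y_{i+1}}(R^n_+-k)^+\dd x,\qquad
p_i\doteq k\,\bigl(v(k)-v_i\bigr)^+.
\]

\begin{lemma}\label{lem:cell}
System \eqref{eq:FTL} has a unique global solution. It satisfies
$R^n\le\rho_{\max}$, so all speeds lie in $[w,v_{\max}]$. For every
$k\in[0,\rho_{\max}]$ the integrals $\int_\R(R^n_\pm-k)^+\dd x$ do not increase
in time, and
\begin{equation}\label{eq:cell}
\dot e_i\le p_{i+1}-p_i\qquad\text{for a.e.\ $t$ and }0\le i<K.
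\end{equation}
\end{lemma}

\begin{proof}
Consider the maximal solution in the open set where all $y_{i+1}-y_i>m$. When
$e_i>0$ we have $v_i<v(k)$, hence
\[
\dot e_i=k\,(v_i-v_{i+1})=k\,\bigl(v(k)-v_{i+1}\bigr)-p_i\le p_{i+1}-p_i.
\]
Almost everywhere on $\{e_i=0\}$ we have $\dot e_i=0=p_i$. This proves
\eqref{eq:cell}. As $p_K=0$, summation shows that $\sum e_i$ does not increase.
For $k=\rho_{\max}$ this sum is zero initially, hence always. Thus
$y_{i+1}-y_i\ge m/\rho_{\max}>m$, and the solution is global.
\end{proof}

\subsection{Confinement of the turning point}\label{sec:turning}

Let $E_\pm(t)\doteq\int_{-1}^1g(R^n_\pm(t,x))\dd x$ be the cost that each group
adds to the empty corridor. The next lemma is the key step.

\begin{lemma}\label{lem:cost}
For all $t\ge0$ we have $0\le E_\pm(0)-E_\pm(t)\le2Qt$.
\end{lemma}

\begin{proof}
Since $g(r)=c'(0)\,r+\int_0^{\rho_{\max}}(r-k)^+c''(k)\dd k$,
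Lemma~\ref{lem:cell} shows that $\int_\R g(R^n_+)\dd x$ does not increase. This
integral equals $E_+(0)$ at time zero and is at least $E_+(t)$ at time $t$,
which gives the first inequality.

For the second, let $P(s)\doteq s\,c'(s)-g(s)$, so that $P(0)=0$ and
$0\le P'(s)=s\,c''(s)\le L$. By convexity,
\begin{equation}\label{eq:tangent}
g(r)\ge c'(s)\,r-P(s),\qquad\text{with equality for }r=s.
\end{equation}
Let $z_i\doteq\min\{y_i(t),1\}$, and let $\mu_i$ be the mass of the $i$-th cell
that lies beyond the exit $x=1$ at time $t$. Take $r=r_i(t)$ and
$s=\bar r_i\doteq r_i(0)$ in \eqref{eq:tangent}, multiply by $z_{i+1}-z_i$ and
sum:
\[
E_+(t)\ge\sum c'(\bar r_i)\,(m-\mu_i)-\sum P(\bar r_i)\,(z_{i+1}-z_i).
\]
For $t=0$ this is an equality. Subtracting, and writing $d_i\doteq z_i-y_i(0)$,
we get
\begin{align*}
E_+(0)-E_+(t)&\le\sum c'(\bar r_i)\,\mu_i+\sum P(\bar r_i)\,(d_{i+1}-d_i)\\
&\le\lambda\sum\mu_i+\sum_{i=1}^Kd_i\,\bigl[P(\bar r_{i-1})-P(\bar r_i)\bigr],
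\end{align*}
where we used $P(\bar r_K)=0$ and dropped $-d_0P(\bar r_0)\le0$. The mass beyond
the exit lies in $[1,1+v_{\max}t]$, so the first term is at most
$\lambda\rho_{\max}v_{\max}t=Cv_{\max}t$. In the second term
$0\le d_i\le v_{\max}t$. If $y_i(0)=1$ then $d_i=0$; otherwise
$\bar r_i-\bar r_{i-1}$ is the jump of $\bar R^n$ at $y_i(0)\in(-1,1)$. By
\eqref{eq:data} this term is at most $L\,\tv(\bar\rho)\,v_{\max}t$.
\end{proof}

\begin{proposition}\label{prop:gap}
Assume \eqref{eq:small}.
\begin{itemize}
\item[(i)] If $\xi^n(0)\in G(0)$, then $\xi^n(t)\in G(t)$ for all $t\ge0$: no
particle ever meets the turning point.
\item[(ii)] In every case, for $t>\lambda m/(2w-2Q)$ we have $\xi^n(t)\in G(t)$
and $|\xi^n(t)-\bar\xi^n|\le Qt+\lambda m/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\zeta\doteq(E_+-E_-)/2$. By Lemma~\ref{lem:cost},
$|\zeta(t)-\zeta(0)|\le Qt$. For $x$ in the closure of $G(t)$,
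\begin{equation}\label{eq:affine}
H[R^n(t,\cdot)](x)=2x+E_-(t)-E_+(t)=2\,\bigl(x-\zeta(t)\bigr).
\end{equation}
Hence $\xi^n(t)=\zeta(t)$ whenever one of these two points lies in $G(t)$. The
ends of the gap move outwards with speed at least $w>Q$, and (i) follows.

Next, $H[\bar R^n](\bar\xi^n)=0$ and $\|R^n(0,\cdot)-\bar R^n\|_1\le m$. So
\eqref{eq:affine} at $t=0$, $x=\bar\xi^n$ and \eqref{eq:Xi} give
$|\zeta(0)-\bar\xi^n|\le\lambda m/2$. For $t$ as in (ii) we obtain
$|\zeta(t)-\bar\xi^n|\le Qt+\lambda m/2<wt$, and so $\zeta(t)\in G(t)$.
\end{proof}

\subsection{The many particle limit}\label{sec:limit}

Extend $f$ to a $\Ck1$ function on $\R$ and fix $\bar u\in\Lp\infty(\R)$. For a
bounded $u$, a constant $k\in\R$ and $0\le\varphi\in\Cc([0,+\infty)\times\R)$,
set
\begin{multline*}
\mathcal K(u;k,\varphi)\doteq\int_0^{+\infty}\!\!\int_\R
\Bigl[|u-k|\,\varphi_t+\sign(u-k)\bigl(f(u)-f(k)\bigr)\varphi_x\Bigr]\dd x\dd t\\
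+\int_\R|\bar u-k|\,\varphi(0,x)\dd x.
\end{multline*}

\begin{theorem}[Kruzhkov \cite{Kruzhkov}, DiPerna \cite{DiPerna}]\label{thm:KD}
There is exactly one $u\in\Lp\infty$, the Kruzhkov solution, such that
$\mathcal K(u;k,\varphi)\ge0$ for all $k$ and $\varphi$. It belongs to
$\Ck0([0,+\infty);\Lloc(\R))$, and $u(0,\cdot)=\bar u$. If $(u^n)$ is bounded in
$\Lp\infty$ and $\liminf_n\mathcal K(u^n;k,\varphi)\ge0$ for each $k$ and
$\varphi$, then $u^n\to u$ in $\Lloc([0,+\infty)\times\R)$.
\end{theorem}

The last assertion is the uniqueness of entropy measure-valued solutions: any
Young measure generated by $(u^n)$ is such a solution, and is therefore the
Dirac mass at $u$. For this formulation, with the datum inside the entropy
inequality, see \cite{EGH1,EGH2}.

\begin{lemma}\label{lem:limit}
For every $T>0$, $R^n_\pm$ converges in $\Lp1((0,T)\times\R)$ to the Kruzhkov
solution $\rho_\pm$ to $u_t\pm f(u)_x=0$ with datum $\bar\rho_\pm$.
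\end{lemma}

\begin{proof}
Write $R\doteq R^n_+$ and take $\bar u=\bar\rho_+$. By \eqref{eq:data},
\begin{equation}\label{eq:init}
\|R(0,\cdot)-\bar\rho_+\|_1
\le m+\|\bar R^n-\bar\rho\|_1+|\bar\xi^n-\bar\xi|\longrightarrow0.
\end{equation}
Fix $k$ and $\varphi\ge0$. The constants in $O(m)$ may depend on them, but not
on $n$ or $t$.

\emph{Step 1: conservation of mass.} Replacing the value of a Lipschitz function
$\psi$ at $y_i$ by its mean on the $i$-th cell changes it by at most
$\Lip(\psi)(y_{i+1}-y_i)$, and $y_K-y_0\le2+v_{\max}t$. Therefore
\[
\ddt\sum m\,\varphi(t,y_i)=\sum m\,(\varphi_t+v_i\varphi_x)(t,y_i)
=\int_\R\bigl[R\,\varphi_t+f(R)\,\varphi_x\bigr]\dd x+O(m).
\]
Integrating in time, and making the same replacement at $t=0$, we find
\[
A^n\doteq\iint\bigl[R\,\varphi_t+f(R)\,\varphi_x\bigr]\dd x\dd t
+\int_\R R(0,x)\,\varphi(0,x)\dd x=O(m).
\]

\emph{Step 2: entropy.} Let $0<k\le\rho_{\max}$. We evaluate $\varphi$ at points
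that travel with the speed $v_i$, by setting
\begin{equation}\label{eq:Phi}
\Phi_i[\psi]\doteq\int_0^{e_i}\psi\Bigl(t,\,y_i+\frac{m-s}k\Bigr)\dd s.
\end{equation}
If $e_i>0$, the point corresponding to $s=e_i$ is exactly $y_{i+1}$. Hence, for
a.e.~$t$,
\begin{equation}\label{eq:dPhi}
\ddt\Phi_i[\varphi]=\Phi_i[\varphi_t+v_i\varphi_x]+\dot e_i\,\varphi(t,y_{i+1}).
\end{equation}
Both $\Phi_i[\psi]$ and $\int_{y_i}^{y_{i+1}}(R-k)^+\psi\dd x$ integrate $\psi$
against a positive measure of mass $e_i$ carried by $[y_i,y_i+m/k]$. They
therefore differ by at most $e_i\Lip(\psi)\,m/k$, and $\sum e_i\le M$. For the
last term in \eqref{eq:dPhi} we use \eqref{eq:cell} and sum by parts, with
$p_K=0$ and $p_0\,\varphi(t,y_0)\ge0$:
\begin{align*}
\sum\dot e_i\,\varphi(t,y_{i+1})
&\le-\sum p_i\,\bigl[\varphi(t,y_{i+1})-\varphi(t,y_i)\bigr]\\
&=-\int_\R k\,\bigl(v(k)-v(R)\bigr)^+\varphi_x\dd x.
\end{align*}
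Now $(R-k)^+v(R)-k\,(v(k)-v(R))^+=\mathbf 1_{\{R>k\}}(f(R)-f(k))$. Summing
\eqref{eq:dPhi} over $i$ and integrating in time thus gives
\begin{multline*}
B^n\doteq\iint\Bigl[(R-k)^+\varphi_t
+\mathbf 1_{\{R>k\}}\bigl(f(R)-f(k)\bigr)\varphi_x\Bigr]\dd x\dd t\\
+\int_\R(R(0,x)-k)^+\varphi(0,x)\dd x\ge-O(m).
\end{multline*}

\emph{Step 3: conclusion.} By \eqref{eq:init} and the identity
$|R-k|=2(R-k)^+-(R-k)$, we have $\mathcal K(R;k,\varphi)=2B^n-A^n+o(1)$ for
$0<k\le\rho_{\max}$. For every other $k$ the function $R-k$ does not change
sign, and $\mathcal K(R;k,\varphi)=\pm A^n+o(1)$. So Theorem~\ref{thm:KD}
applies. The convergence is global in space because $R(t,\cdot)$ is supported in
$[-1,1+v_{\max}t]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The second item of Definition~\ref{def:sol} forces $\rho=\rho_-+\rho_+$, which
proves uniqueness. By Lemma~\ref{lem:limit} this function is the limit of $R^n$
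in $\Lp1((0,T)\times\R)$ for all $T$, and so it takes values in
$[0,\rho_{\max}]$. We check that it is a solution with $\varepsilon=w$.

All speeds are at least $w$, so $R^n_\pm=0$ where $\pm(x-\bar\xi^n)<wt$. In the
limit, $\rho_\pm=0$ where $\pm(x-\bar\xi)<wt$. This gives the first two items.

Define $\xi(t)\doteq\Xi[\rho(t,\cdot)]$, so that \eqref{eq:balance} holds. By
\eqref{eq:Xi} and Theorem~\ref{thm:KD}, $\xi$ is continuous and
$\xi(0)=\bar\xi$. By \eqref{eq:Xi} again, $\xi^n\to\xi$ in $\Lp1(0,T)$.
Proposition~\ref{prop:gap}(ii) then yields $|\xi(t)-\bar\xi|\le Qt$ for a.e.\
$t$, and by continuity for all $t$. Since $Q<w$, the third item follows. \qed

\begin{remark}
The situation considered in \cite[Proposition~2.1]{DFRR} is that of
Proposition~\ref{prop:gap}(i). We added (ii) because emptying the cell that
contains $\bar\xi^n$ moves the turning point by $O(m)$, possibly out of that
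cell. The proof above covers both cases.

If one wants every particle to head for its cheaper exit from time zero on, this
can always be arranged by a small change of the initial configuration. Condition
\eqref{eq:small} implies $C<2$. Put $\delta\doteq2\lambda m/(2-C)$ and discard
the particles at distance less than $\delta$ from $\bar\xi^n$; their number is
bounded independently of $n$. The enlarged gap removes from $\bar R^n$ a mass of
at most $\rho_{\max}\delta+m$ on each side of $\bar\xi^n$. The two sides
contribute to $H$ with opposite signs, so
\[
2\,|\xi^n(0)-\bar\xi^n|\le\bigl|H[R^n(0,\cdot)](\bar\xi^n)\bigr|
\le C\delta+\lambda m<2\delta.
\]
Thus $\xi^n(0)$ lies in the gap. The three lemmas and
Proposition~\ref{prop:gap}(i) hold for the shortened groups with the same
proofs, the term $m$ in \eqref{eq:init} becoming $\rho_{\max}\delta+m$. Hence no
particle ever meets the turning point, and the limit is the same $\rho$.
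\end{remark}

\section*{Conclusions}

The small data theory of \cite{DFRR} rests on two elementary inequalities. The
cell inequality \eqref{eq:cell} gives the maximum principle, the decay of the
cost and the entropy condition in the limit. The tangent line inequality
\eqref{eq:tangent} bounds the loss of cost in terms of the initial datum, and so
keeps the turning point in the vacuum. The argument uses that each pedestrian
keeps one direction, and it does not address data for which mass crosses the
turning curve.

\end{document}
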